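\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[left=3cm,right=3cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ol}{\overline}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\boxq}{\ol{\square}}
\newcommand{\Sm}{\mathbf{Sm}(k)}
\newcommand{\Smlog}{\mathbf{Sm}_{\rm log}(k)}
\newcommand{\BSmlog}{\mathbf{BSm}_{\rm log}(k)}
\newcommand{\MSmlog}{\ol{\mathbf{M}}\mathbf{Sm}_{\rm log}(k)}
\newcommand{\MM}{\ol{\mathbf{M}}\mathcal{M}(k)}
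\newcommand{\MHp}{\ol{\mathbf{M}}\mathcal{H}_\bullet(k)}
\newcommand{\sPsh}{s\mathbf{Psh}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Motivic homotopy theory with modulus without a singular functor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Binda's theorem that motivic spaces with modulus form a proper cellular simplicial model category, monoidal for the Cartesian product. Day convolution with Binda's interval turns out to be the Cartesian product with a different presheaf. Right properness and monoidality then follow from a single base change lemma, which we prove directly.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
Relative $K$-theory and Chow groups with modulus are not $\A^1$-invariant, so they are out of reach of the homotopy theory of Morel and Voevodsky \cite{MV}. Following ideas of Kahn, Saito and Yamazaki, Binda \cite{Binda} proposed a homotopy theory for such invariants, in which $\boxq=(\P^1,\infty)$ replaces the affine line. Its spaces are the simplicial presheaves on a category of \emph{modulus data}, that is, smooth schemes carrying a boundary divisor and a modulus divisor. They form a category $\MM$, with a Day convolution product $\otimes$ and a non-representable interval $\cI$ obtained from $\boxq$. The motivic model structure is defined by inverting the maps $X\otimes\cI\to X$.

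Our purpose is to give a short proof of the main result about this construction, \cite[Theorem 1.1]{Binda}.

\begin{thm}[see Corollary \ref{cor:main}]\label{thm:intro-main}
The left Bousfield localization of the Nisnevich-local injective model structure on $\MM$ at the maps $X\otimes\cI\to X$, for $X\in\MM$, exists. It is proper, cellular, simplicial, and monoidal for the Cartesian product.
\end{thm}

For completeness we also prove the representability statement that accompanies it, \cite[Theorem 1.2]{Binda}. Here $\MHp$ is the pointed homotopy category of the above model structure.

\begin{thm}[see Theorem \ref{thm:rep}]\label{thm:intro-rep}
If $X\in\MM$ is pointed, Nisnevich excisive and $\boxq$-invariant, there are natural isomorphisms $\pi_n(X(M))\cong[S^n\wedge M_+,X]_{\MHp}$ for all modulus data $M$ and all $n\geq0$.
\end{thm}

\subsection{}
The hard part of Theorem \ref{thm:intro-main} is right properness. Since $X\otimes\cI$ differs from $X\times\cI$, the localization is regarded in \cite[\S4.6]{Binda} as falling outside Jardine's $f$-local theory. The proof given there uses a multiplication and a diagonal on $\cI$ to build a singular functor for $\otimes$, studies its left adjoint, and feeds the outcome into the cell-by-cell argument of \cite[Appendix A]{JardineSpectra}. Compatibility with products is treated separately, through the projective model structure.

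We start instead from a natural \emph{isomorphism}
\begin{equation}\label{eq:intro}
X\otimes\cI\;\cong\;X\times\cJ,\qquad \cJ=\pt\otimes\cI .
\end{equation}
It holds because $\cI$ is built from objects with empty modulus. The presheaves $\cI$ and $\cJ$ differ because the unit of $\otimes$ is not the terminal object $\pt$.

By \eqref{eq:intro}, the maps to be inverted are stable under base change. From this we deduce that pulling back along a fibration with local target preserves motivic equivalences (Lemma \ref{lem:base-change}). The proof consists in reading one square of mapping spaces in two directions. Right properness follows by a retract argument, and monoidality follows from the same lemma over the base $\pt$.

The whole proof of Theorem \ref{thm:intro-main} is thus Lemma \ref{lem:hom}, Proposition \ref{prop:untwist} and \S\S\ref{sec:local}--\ref{sec:proper}. From the literature it takes the local injective model structure and the existence theorem for Bousfield localizations, which are needed to define the theory in the first place. It uses no singular functor, no construction of a motivic fibrant replacement, no interval structure on $\cI$ and no resolution of singularities.

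\subsection{}
We have not found \eqref{eq:intro} in the literature. The closest statement is in \cite[\S4.5]{Binda}, where the map $(X\times Y)\otimes\cI\to X\times(Y\otimes\cI)$ is shown to be an $\cI$-homotopy equivalence.

On the other hand, it is known that inverting Cartesian projections $X\times J\to X$ preserves right properness, and we claim no novelty for the statement of Theorem \ref{thm:general}. It goes back to Morel and Voevodsky \cite{MV} for intervals, to Jardine \cite[Appendix A]{JardineSpectra} for pointed $J$, and to Cisinski \cite[\S1.5]{Cisinski} in general. Versions for $\infty$-categories are proved by Hoyois \cite[\S3]{Hoyois}, from a formula for the localization functor, and by Macpherson \cite[\S3]{Macpherson}, by a saturation argument. The latter mentions in passing the motives with modulus of Kahn, Miyazaki, Saito and Yamazaki as a source of examples.

We use none of these results, but we do borrow ideas. Testing base change on the right adjoint of the pullback functor is a criterion of Gepner and Kock \cite[\S1]{GK}. The way we verify it parallels the stability of null types under dependent sums and products in the work of Rijke, Shulman and Spitters \cite{RSS}. The reduction of right properness to a fibrant base is standard: see \cite[\S9]{Bousfield}, \cite[Appendix A]{JardineSpectra} and \cite[\S4.6]{Binda}. For Theorem \ref{thm:intro-rep} we follow Binda's strategy.

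\medskip
{\bf Notations and conventions.} The base field $k$ is arbitrary, and $\Sm$ is (a small model of) the category of smooth quasi-projective $k$-schemes. We identify an object with the presheaf it represents, and a presheaf of sets with a discrete simplicial presheaf. The simplicial function complex is written $\Map$.

\section{Pairs and modulus data}

\subsection{Pairs}
An object of $\Smlog$ is a pair $P=(\ol P,\partial P)$, where $\ol P\in\Sm$ and $\partial P$ is a strict normal crossing divisor, possibly empty. A morphism $P\to Q$ is a $k$-morphism $\ol P\to\ol Q$ carrying $\ol P\setminus\partial P$ into $\ol Q\setminus\partial Q$. The reduced inverse image of a component of $\partial Q$ is then automatically a union of components of $\partial P$, as required in \cite[\S2.1]{Binda}. This category has the terminal object $(\Spec k,\emptyset)$ and the products
\[P\times Q=(\ol P\times\ol Q,\ \partial P\times\ol Q+\ol P\times\partial Q).\]

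A morphism $\pi\colon P'\to P$ is an \emph{admissible blow-up} if it is projective and birational, is an isomorphism over $\ol P\setminus\partial P$, and satisfies $\partial P'=\pi^{-1}(\partial P)_{\rm red}$. Let $v\colon\Smlog\to\BSmlog$ be the localization at these morphisms.

\subsection{Modulus data}
We recall the definitions of \cite[\S\S2.4, 2.6, 2.9]{Binda}.

\begin{df}\label{def:data}
A \emph{modulus datum} $M=(\ol M;\partial M,D_M)$ is a pair $qM=(\ol M,\partial M)$ together with an effective Cartier divisor $D_M$ such that $|D_M|_{\rm red}+\partial M$ has strict normal crossings. A morphism $f\colon N\to M$ is a morphism $qN\to qM$ satisfying the \emph{modulus condition} $f^*D_M\geq D_N$, that is, $D_N$ is a closed subscheme of $f^{-1}(D_M)$. The resulting category $\MSmlog$ is symmetric monoidal for
\[M\otimes N=(qM\times qN,\ D_M\times\ol N+\ol M\times D_N),\qquad \one=(\Spec k;\emptyset,\emptyset).\]
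\end{df}

Besides the functor $q\colon\MSmlog\to\Smlog$, which forgets the modulus, we have the functor $u\colon\Smlog\to\MSmlog$, which gives a pair the empty modulus.

An \'etale map $\ol U\to\ol M$ in $\Sm$ \emph{induces} a modulus datum $U$ over $M$, by pulling back both divisors. The \emph{distinguished squares} of $\MSmlog$ are those induced by elementary Nisnevich squares over the schemes $\ol M$. They form a cd-structure, whose associated topology is called the Nisnevich topology.

The next lemma is the only geometric input for Theorem \ref{thm:intro-main}.

\begin{lem}\label{lem:hom}
For modulus data $M,N$ and a pair $P$, there is a bijection
\[\Hom(N,M\otimes uP)\cong\Hom(N,M)\times\Hom(qN,P),\]
natural in all three variables.
\end{lem}
\begin{proof}
A morphism from $qN$ to $q(M\otimes uP)=qM\times P$ is given by morphisms $f\colon qN\to qM$ and $g\colon qN\to P$. The modulus of $M\otimes uP$ is $D_M\times\ol P$, and its inverse image under $(f,g)$ is $f^{-1}(D_M)$. So $(f,g)$ satisfies the modulus condition exactly when $f$ does.
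\end{proof}

\begin{rmk}\label{rmk:convention}
In \cite{Binda} one also asks that $f^*D_M$ be defined as a divisor. Taken literally, this is not stable under composition, as one sees from
\[\one\xrightarrow{0}(\A^1;\emptyset,\emptyset)\to(\A^1;\emptyset,\{0\}).\]
One may drop the requirement, as we did, or keep it and allow all composites of such maps. Our proofs apply to both conventions. For the second, Lemma \ref{lem:hom} follows from the identities $f=\mathrm{pr}\circ(f,g)$ and $(f,g)=(f\otimes\id)\circ(\id,g)$, since $\mathrm{pr}$ and $(\id,g)$ pull back the modulus of the target to the modulus of the source.
\end{rmk}

\section{Convolution of motivic spaces with modulus}

\subsection{Convolution as a Cartesian product}
Let $\MM=\sPsh(\MSmlog)$. Day convolution is the extension of $\otimes$ to presheaves of sets that preserves colimits in each variable. It is applied degreewise to simplicial presheaves. For a presheaf of sets $F$ on $\Smlog$, write $u_!F$ for its left Kan extension along $u$, and put $q^*F=F\circ q$.

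\begin{prop}\label{prop:untwist}
There is an isomorphism $X\otimes u_!F\cong X\times q^*F$, natural in $X\in\MM$ and in $F$. It identifies the map $X\otimes u_!F\to X\otimes\one=X$ induced by $F\to\pt$ with the first projection.
\end{prop}
\begin{proof}
Working degreewise, we may take $X$ to be a presheaf of sets. Both sides preserve colimits in $X$ and in $F$ separately, so it suffices to give a natural isomorphism when $X$ and $F$ are representable. This is Lemma \ref{lem:hom}. For $F=\pt$ the isomorphism is the unit constraint, so the second assertion is naturality in $F$.
\end{proof}

\subsection{The interval}
Let $v^*\boxq$ be the presheaf $P\mapsto\Hom_{\BSmlog}(P,\boxq)$ on $\Smlog$. The interval of \cite[\S3.3]{Binda} is $\cI=u_!v^*\boxq$. We set
\[\cJ=q^*v^*\boxq,\qquad \cK=q^*\boxq.\]
Writing $\boxq$ also for $u\boxq$, we obtain from Proposition \ref{prop:untwist} natural isomorphisms over $X$
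\begin{equation}\label{eq:untwist}
X\otimes\cI\cong X\times\cJ,\qquad X\otimes\boxq\cong X\times\cK.
\end{equation}

\begin{rmk}
The set $\one(M)$ is a point if $D_M=\emptyset$ and is empty otherwise. Hence $\cI\cong\one\times\cJ$ agrees with $\cJ\cong\pt\otimes\cI$ on data with empty modulus, and has no sections elsewhere. This accounts for the difference between $X\times\cI$ and $X\otimes\cI$.
\end{rmk}

\section{The motivic model structure}

\subsection{Local objects}\label{sec:local}
Let $T$ be a small site. We use three standard facts.
\begin{itemize}
\item[(a)] The monomorphisms and the local weak equivalences are the cofibrations and weak equivalences of a proper, simplicial, cofibrantly generated model structure on $\sPsh(T)$, the \emph{local injective} structure \cite[Theorem 5.8]{JardineLocal}. It is cellular.\footnote{The conditions of \cite[Definition 12.1.1]{Hirsch} are automatic. Monomorphisms of presheaves are effective, and every object is small. Let an infinite cardinal $\gamma$ bound the total number of simplices of each domain and codomain of a generating cofibration. By transfinite induction, every cell of a relative cell complex lies in a subcomplex with at most $\gamma$ cells. Hence so does the image of any map from such a domain or codomain, which is the required compactness.} The product with any object preserves local weak equivalences, since sheaves of homotopy groups commute with finite products.
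\item[(b)] The left Bousfield localization of a left proper cellular simplicial model category at a set $S$ of maps exists, and is again left proper, cellular and simplicial. It has the same cofibrations, its fibrant objects are the $S$-local objects, and its weak equivalences are the $S$-local equivalences \cite[Theorem 4.1.1]{Hirsch}.
\item[(c)] Suppose that a map of Kan fibrations is a weak equivalence on the bases. Then it is a weak equivalence on the total spaces if and only if it is one on the fiber over every vertex.
\end{itemize}
Without qualification, \emph{fibration} and \emph{fibrant} refer to the structure (a). All objects are cofibrant, so $\Map(A,Z)$ is a homotopy function complex whenever $Z$ is fibrant.

\begin{df}\label{def:local}
Fix $J\in\sPsh(T)$. An object $Z$ is \emph{$J$-local} if it is fibrant and $\Map(A,Z)\to\Map(A\times J,Z)$ is a weak equivalence for all $A\in\sPsh(T)$. A map $f$ is a \emph{$J$-equivalence} if $\Map(f,Z)$ is a weak equivalence for all $J$-local $Z$.
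\end{df}

\begin{lem}\label{lem:set}
A fibrant object $Z$ is $J$-local as soon as the above condition holds for all representable $A$.
\end{lem}
\begin{proof}
By (a), the functor $-\times J$ is left Quillen, so the internal hom $Z^J$ is fibrant. The hypothesis says that $Z\to Z^J$ is a sectionwise weak equivalence. Every functor $\Map(A,-)$ preserves weak equivalences between fibrant objects, and $\Map(A,Z^J)=\Map(A\times J,Z)$.
\end{proof}

Apply (b) to the set $\{U\times J\to U\}_{U\in T}$. By Lemma \ref{lem:set}, we get a left proper cellular simplicial model category $L_J\sPsh(T)$, whose cofibrations are the monomorphisms, whose fibrant objects are the $J$-local objects, and whose weak equivalences are the $J$-equivalences. It is therefore the localization at all projections $A\times J\to A$. We call its fibrations \emph{$J$-fibrations}. They are in particular fibrations.

\subsection{Properness and products}\label{sec:proper}
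Both remaining properties come from the following lemma.

\begin{lem}\label{lem:base-change}
Let $B$ be $J$-local, and let $E\to B$ be a map such that the functor
\[\Phi\colon\sPsh(T)/B\to\sPsh(T),\qquad A\mapsto A\times_BE\]
preserves local weak equivalences. Then $\Phi$ preserves $J$-equivalences.
\end{lem}
\begin{proof}
The functor $\Phi$ has a right adjoint, because presheaf categories are locally Cartesian closed. It preserves monomorphisms and local weak equivalences, so it is left Quillen for the local injective structures. Fix a $J$-local object $Z$. The right adjoint sends it to a fibration $W\to B$; in particular $W$ is fibrant. By adjunction and the identity $\Phi(A\times\Delta^n)=\Phi(A)\times\Delta^n$, the fiber of the Kan fibration $\Map(A,W)\to\Map(A,B)$ over a vertex $b\colon A\to B$ is $\Map(A\times_BE,Z)$.

Let $f\colon A'\to A$ be a $J$-equivalence, and consider the square
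\[\xymatrix{
\Map(A,W)\ar[r]\ar[d]&\Map(A',W)\ar[d]\\
\Map(A,B)\ar[r]^{\sim}&\Map(A',B).
}\]
The bottom map is a weak equivalence since $B$ is $J$-local. By (c), the following conditions on $f$ are equivalent:
\begin{itemize}
\item[(i)] $\Map(A,W)\to\Map(A',W)$ is a weak equivalence;
\item[(ii)] $\Map(A\times_BE,Z)\to\Map(A'\times_BE,Z)$ is a weak equivalence for every $b\colon A\to B$.
\end{itemize}
Suppose first that $f$ is a projection $A\times J\to A$. Then $\Phi(f)$ is the projection $(A\times_BE)\times J\to A\times_BE$, so (ii) holds because $Z$ is $J$-local. Hence (i) holds for all projections, which means that $W$ is $J$-local. But then (i) holds for \emph{every} $J$-equivalence $f$, and therefore so does (ii). As $Z$ was arbitrary, the lemma follows.
\end{proof}

\begin{thm}\label{thm:general}
The model category $L_J\sPsh(T)$ is proper, cellular, simplicial, and monoidal for the Cartesian product.
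\end{thm}
\begin{proof}
Only right properness and monoidality remain to be shown.

Let $p\colon E\to Y$ be a $J$-fibration and $g\colon X\to Y$ a $J$-equivalence. Choose a $J$-equivalence $Y\to B$ with $B$ a $J$-local object. Factor the composite $E\to B$ as a monic $J$-equivalence $j\colon E\to E'$ followed by a $J$-fibration $E'\to B$. The latter is a fibration and the structure (a) is right proper, so $-\times_BE'$ preserves local weak equivalences. By Lemma \ref{lem:base-change}, both maps in
\[X\times_BE'\xrightarrow{\ g'\ }Y\times_BE'\longrightarrow E'\]
are $J$-equivalences. The monomorphism $(p,j)\colon E\to Y\times_BE'$ is then a $J$-equivalence, by two out of three. So there is a lift in the square
\[\xymatrix{
E\ar@{=}[r]\ar[d]_{(p,j)}&E\ar[d]^p\\
Y\times_BE'\ar[r]\ar@{-->}[ur]&Y.
}\]
Thus $E$ is a retract of $Y\times_BE'$ over $Y$. Consequently $X\times_YE\to E$ is a retract of $g'$, and hence a $J$-equivalence. This proves right properness.

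By (a) and Lemma \ref{lem:base-change} with $B=\pt$, the product with any object preserves $J$-equivalences. For monomorphisms $A\to A'$ and $C\to C'$, the pushout product is the second of the inclusions
\[A\times C'\ \subset\ (A\times C')\cup(A'\times C)\ \subset\ A'\times C'.\]
Suppose that $A\to A'$ is a $J$-equivalence. Then so is the composite inclusion. So is the first inclusion, being a pushout of the monic $J$-equivalence $A\times C\to A'\times C$. Hence so is the second. By symmetry the pushout product axiom holds, and the unit $\pt$ is cofibrant.
\end{proof}

\begin{cor}\label{cor:main}
The localization of the Nisnevich-local injective structure on $\MM$ at the maps $X\otimes\cI\to X$ exists, and is proper, cellular, simplicial, and monoidal for the Cartesian product. The same holds with $\boxq$ in place of $\cI$.
\end{cor}
\begin{proof}
By \eqref{eq:untwist}, these are the cases $J=\cJ$ and $J=\cK$ of Theorem \ref{thm:general}, for $T=\MSmlog$.
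\end{proof}

This proves Theorem \ref{thm:intro-main}. In \cite[\S4.3]{Binda} local objects are defined by means of the zero sections $X\to X\otimes\cI$ of the projections; by two out of three, this gives the same localization. The rest of the paper is needed only for Theorem \ref{thm:intro-rep}.

\subsection{Comparison of the two localizations}
The following contraction is that of \cite[\S\S2.8, 4.4]{Binda}, arranged so as not to require a calculus of fractions.

\begin{lem}\label{lem:compare}
Every $\cK$-local object of $\MM$ is $\cJ$-local.
\end{lem}
\begin{proof}
For $\varepsilon\in\{0,1\}$ and a pair $P$, let $i_\varepsilon=(\id,\varepsilon)\colon P\to P\times\boxq$. The functor $-\times\boxq$ preserves admissible blow-ups, so it descends to $\BSmlog$. The maps $i_\varepsilon$ and $P\to(\Spec k,\emptyset)$ remain natural in $P$ there, because naturality for a morphism implies naturality for its inverse.

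Let $\pi\colon Q\to\boxq\times\boxq$ be the admissible blow-up with center $\{(0,\infty),(\infty,0)\}$. This center is the base scheme of the rational map $(x,y)\mapsto xy$, which therefore extends to a morphism of pairs $\tilde\mu\colon Q\to\boxq$. Put $\mu=\tilde\mu\circ\pi^{-1}$ in $\BSmlog$. The maps $i_\varepsilon\colon\boxq\to\boxq\times\boxq$ lift to $Q$, as $\P^1$ is a smooth curve and $\pi$ is proper and an isomorphism over $\A^2$. Composing these lifts with $\tilde\mu$ and restricting to $\A^1$, we see that $\mu i_1=\id$ and that $\mu i_0$ is the constant map $0$.

For $x\colon P\to\boxq$ in $\BSmlog$ and $t\colon P\to\boxq$ in $\Smlog$, set
\[m(x,t)=\mu\circ(x\times\boxq)\circ(\id_P,t).\]
This is natural in $P\in\Smlog$, and $m(x,\varepsilon)=\mu i_\varepsilon x$. Applying $q^*$, we get a map $m\colon\cJ\times\cK\to\cJ$ with $m(x,1)=x$ and $m(x,0)=0$.

Let $A\in\MM$. The sections $0,1\colon A\times\cJ\to A\times\cJ\times\cK$ agree in the homotopy category of $L_{\cK}\MM$, where both are inverse to the projection. Composing them with $A\times m$ shows that the zero section is inverse to $A\times\cJ\to A$ in that category. So $A\times\cJ\to A$ is a $\cK$-equivalence, and the lemma follows.
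\end{proof}

\subsection{Representability}
A space $X\in\MM$ is \emph{Nisnevich excisive} if $X(\emptyset)$ is contractible and $X$ sends distinguished squares to homotopy Cartesian squares. It is \emph{$\boxq$-invariant} (resp.~\emph{$\cI$-invariant}) if, for every modulus datum $M$, the map $M\otimes\boxq\to M$ (resp.~$M\otimes\cI\to M$) induces a weak equivalence on homotopy function complexes into $X$, formed with respect to sectionwise weak equivalences. The first condition just says that $X(M)\to X(M\otimes\boxq)$ is a weak equivalence.

We use the following theorem of Voevodsky \cite[\S3]{Vcd}. If the topology of a site comes from a complete, regular and bounded cd-structure, then fibrant objects are excisive, and a local weak equivalence between excisive objects is a sectionwise weak equivalence.

These hypotheses pass from schemes to modulus data. Let $U\to M$ be induced by an \'etale map. A morphism $N\to U$ is the same as a morphism $N\to M$ together with a lift $\ol N\to\ol U$. (For the second convention of Remark \ref{rmk:convention}, pull $\ol U$ back along each factor of a composite.) So $N\times_MU$ exists and is induced by $\ol N\times_{\ol M}\ol U\to\ol N$. Distinguished squares are thus stable under base change. Since the empty datum is a strict initial object, completeness follows from \cite[Lemma 2.5]{Vcd}. Moreover, the induced data over $M$ form a category equivalent to that of \'etale $\ol M$-schemes in $\Sm$, compatibly with fiber products. The criterion for regularity in \cite[Lemma 2.11]{Vcd} involves only such objects, and so does boundedness for the standard density structure by open subschemes. Both therefore follow from the case of schemes \cite[\S2]{Vnis}.

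\begin{thm}\label{thm:rep}
Let $X\in\MM$ be pointed and Nisnevich excisive, and suppose that it is $\boxq$-invariant or $\cI$-invariant. For every pointed simplicial set $L$ and every modulus datum $M$, there is a natural isomorphism
\[[L,X(M)]\cong[L\wedge M_+,X]_{\MHp},\]
where the left side is computed in the homotopy category of pointed simplicial sets.
\end{thm}
\begin{proof}
Choose a local weak equivalence $X\to Z$ with $Z$ fibrant, and give $Z$ the induced base point. By Voevodsky's theorem this map is a sectionwise weak equivalence, so $Z$ has the same invariance property as $X$. By \eqref{eq:untwist} and Lemma \ref{lem:set}, $Z$ is $\cK$-local or $\cJ$-local. By Lemma \ref{lem:compare}, it is $\cJ$-local in both cases. Thus $Z$ is a fibrant replacement of $X$ in the motivic model structure. Writing $\Map_\bullet$ for the pointed function complex, we get
\[[L\wedge M_+,X]_{\MHp}\cong\pi_0\Map_\bullet(L\wedge M_+,Z)\cong\pi_0\Map_\bullet(L,Z(M))\cong[L,X(M)].\qedhere\]
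\end{proof}

Taking $L=S^n$ gives Theorem \ref{thm:intro-rep}.

\end{document}
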